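\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Gal{\mathrm{Gal}}
\def\rr{\underline{r}}

\begin{document}

\title{Abelian Spiders Modulo Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Take a finite connected graph~$\Gamma$ without loops, and a list $v_1,\ldots,v_k$ of its vertices, with repetitions allowed. Given integers $r_1,\ldots,r_k \ge 0$, attach at each~$v_i$ a path with~$r_i$ new vertices, called a \emph{leg} of length~$r_i$. The result is the \emph{spider}~$\Gamma_{\rr}$. A connected graph with Perron--Frobenius eigenvalue~$\lambda$ is \emph{abelian} if $\Q(\lambda^2)$ is an abelian extension of~$\Q$. We give a short proof of the following theorem of Calegari and Guo~\cite[Theorem~1.1]{CG}.

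\begin{theorem} \label{theorem:one}
For fixed~$\Gamma$ and~$k$, all but finitely many of the abelian spiders~$\Gamma_{\rr}$ are Dynkin diagrams, and the exceptions can be listed by an effective algorithm.
\end{theorem}

The proof bounds the size of the exceptions in closed form. Let~$m$ be the number of vertices of~$\Gamma$, and let $\Delta \ge 2$ be an upper bound for the valences in all the~$\Gamma_{\rr}$. For example, one may add~$k+2$ to the largest valence in~$\Gamma$.

\begin{theorem} \label{theorem:explicit}
An abelian spider~$\Gamma_{\rr}$ which is not a Dynkin diagram has at most
$m \, (1100 \, m \log \Delta)^k$
vertices.
\end{theorem}

\begin{remark}
Here the Dynkin diagrams are $A_n$, $D_n$, $E_6$, $E_7$ and~$E_8$, so affine diagrams are counted among the exceptions. Multiple edges are allowed, and logarithms are natural.
\end{remark}

The question comes from the theory of subfactors, and the case $k=1$ is due to Calegari, Morrison and Snyder~\cite{CMS}. The proof in~\cite{CG} has three ingredients. A numerically optimized inequality with sixteen logarithmic terms shows that the conjugates of $\lambda^2-2$ have mean square less than~$14/5$ once the degree of~$\lambda^2$ is large. A case analysis, which builds on~\cite{Cassels,CMS} and includes an enumeration in~$\Q(\zeta_{105})$, classifies the real cyclotomic integers with this property. Finally, a study of the limiting characteristic polynomial shows that long legs force the degree to be large.

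We replace the first two ingredients by a congruence modulo~$5$, and the third by a comparison of two matrices. Suppose that $\lambda = \rho + \rho^{-1}$ with $\rho>1$, and put $D = [\Q(\lambda^2):\Q]$. If every leg has length at least~$n$ and the spider is abelian, we show that
$$ n \log \rho \ll D \ll \log \rho,$$
with explicit constants depending only on~$m$ and~$\Delta$. Each inequality comes from the norm of a single non-zero algebraic integer. Cancelling $\log \rho$ bounds the shortest leg, and the other legs are then bounded in turn.

No machine computation is needed. Beyond basic algebraic number theory, we use the theorems of Kronecker--Weber and Perron--Frobenius, Cauchy interlacing, and Smith's description of the graphs with $\lambda \le 2$. The proof is complete at the end of~\S\ref{section:proof}. In~\S\ref{section:examples} we compare our degree bounds with those of~\cite{CG} for the two families studied there; we do not repeat the computer searches which classify those families.

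\section{Acknowledgments}

The congruence in~\S\ref{section:cyclotomic}, with its division into a ramified and an unramified case, is the one Amoroso and Dvornicich~\cite{AD} used to bound heights in abelian extensions. With an unspecified constant, Theorem~\ref{theorem:degree} also follows from the relative height bound of Amoroso and Zannier~\cite{AZ}, applied to~$\theta$. See Cangini~\cite{Cangini} for the related statement about the canonical height of $x^2-2$. We use none of these results. Our contribution is to apply the congruence to spiders, where the order on the real line rules out the degenerate case that usually needs a separate argument.

The idea of bounding the degree from below by a norm estimate, and that of treating the legs one at a time, are taken from~\cite[Prop.~3.9 and~\S5]{CG}. (We use the numbering of the arXiv version.) Solving the eigenvalue equation along a pendant path is a standard device; compare~\cite{MS}.

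\section{Estimates} \label{section:estimates}

\subsection{The spectrum of a spider}

The two facts from matrix theory that we need can be found in~\cite{BH}. The Perron--Frobenius theorem says that the spectral radius of a non-negative irreducible matrix is an eigenvalue with a positive eigenvector. Cauchy interlacing implies that deleting a vertex from a graph lowers the number of eigenvalues~$>2$ by at most one, and likewise the number of eigenvalues~$<-2$. Recall also that no eigenvalue of a complex matrix exceeds in absolute value the largest absolute row sum.

\begin{lemma} \label{lemma:spectrum}
The Perron--Frobenius eigenvalue~$\lambda$ of~$\Gamma_{\rr}$ is an algebraic integer. Its conjugates lie in $[-\lambda,\lambda] \subseteq [-\Delta,\Delta]$, and at most~$2m$ of them lie outside~$[-2,2]$.
\end{lemma}

\begin{proof}
The conjugates of~$\lambda$ are eigenvalues of the adjacency matrix, which is integral and symmetric with row sums at most~$\Delta$. Deleting the~$m$ vertices of~$\Gamma$ leaves a union of paths, whose eigenvalues lie in~$[-2,2]$. By interlacing, $\Gamma_{\rr}$ has at most~$m$ eigenvalues on each side of this interval.
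\end{proof}

\subsection{Long legs}

The next statement will be applied with~$H$ equal to~$\Gamma$ together with some of its legs.

\begin{prop} \label{prop:legs}
Let~$H$ be a connected graph with~$h$ vertices. Let~$G$ be obtained from~$H$ by attaching one or more legs, all of length at least $n \ge 1$, and suppose that the valences of~$G$ are at most~$\Delta$. If~$G$ has Perron--Frobenius eigenvalue $\lambda = \rho+\rho^{-1}$ with $\rho>1$, and $D = [\Q(\lambda^2):\Q]$, then
$$ n \log \rho \le 6 D h \log \Delta. $$
\end{prop}

\begin{proof}
Let~$u$ be a positive eigenvector of~$G$ for~$\lambda$. Consider a leg of length~$r$ attached at~$v$. Label its vertices $x_1,\ldots,x_r$ starting from the free end, and put $x_{r+1} = v$. The eigenvalue equations at $x_1,\ldots,x_r$ show that $u(x_j)$ is proportional to $\rho^j - \rho^{-j}$ for $1 \le j \le r+1$. Hence $u(x_r) = w_r u(v)$, where
$$ w_r = \frac{\rho^r - \rho^{-r}}{\rho^{r+1}-\rho^{-r-1}}, \qquad
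0 < \rho^{-1} - w_r = \rho^{-2r-1} \cdot \frac{1-\rho^{-2}}{1-\rho^{-2r-2}} < \rho^{-2n}. $$

Let~$A$ be the adjacency matrix of~$H$. Let~$E$ and~$W$ be the diagonal matrices whose entries at~$v$ are, respectively, the number of legs at~$v$ and the sum of the~$w_r$ over those legs. Restricting~$u$ to~$H$, we have $(A+W)u = \lambda u$. Let~$\mu$ be the Perron--Frobenius eigenvalue of $A + \rho^{-1}E$, with positive eigenvector~$y$. Both matrices are symmetric, so
$$ (\mu - \lambda) \langle y,u \rangle = \langle y, (\rho^{-1}E - W) u \rangle. $$
The diagonal matrix $\rho^{-1}E - W$ is non-zero and has entries in $[0,\Delta \rho^{-2n}]$. Therefore
\begin{equation} \label{eq:close}
0 < \mu - \lambda \le \Delta \rho^{-2n}.
\end{equation}

Now~$\rho$ and~$\rho^{-1}$ are the roots of $t^2 - \lambda t + 1$, and~$\mu$ is a root of a monic polynomial of degree~$h$ over~$\Z[\rho^{-1}]$. So $\mu - \lambda$ is an algebraic integer in the field $F = \Q(\rho,\mu)$, and $[F:\Q] \le 4Dh$.

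Let $\tau : F \to \C$ be an embedding. Then $\tau\lambda$ is an eigenvalue of~$G$, and so lies in $[-\Delta,\Delta]$. The roots of $t^2 - (\tau\lambda) t + 1$ either have absolute value one, or are real of the same sign with sum~$\tau\lambda$. In both cases $|\tau\rho^{-1}| \le \Delta$. The number~$\tau\mu$ is an eigenvalue of $A + (\tau\rho^{-1})E$, whose absolute row sums are at most~$\Delta^2$. Thus $|\tau(\mu-\lambda)| \le \Delta^2+\Delta \le \Delta^3$. Using~\eqref{eq:close} at the identity embedding and this bound at the others, we get
$$ 1 \le |N_{F/\Q}(\mu-\lambda)| \le \rho^{-2n} \Delta^{12Dh}. $$
Taking logarithms gives the result.
\end{proof}

\section{Totally real cyclotomic integers with few large conjugates} \label{section:cyclotomic}

Consider the Chebyshev polynomial
$$ T(x) = x^5 - 5x^3 + 5x, \qquad T(z+z^{-1}) = z^5 + z^{-5}. $$
It is odd, it maps $[-2,2]$ to itself, and on $(2,\infty)$ it is strictly increasing with $T(x)>x$. Consequently, for any $\beta>2$,
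\begin{equation} \label{eq:order}
-T(\beta) \le T(x) < T(\beta) \quad \text{whenever } -\beta \le x < \beta.
\end{equation}
We also have $T(x) \equiv x^5 \pmod 5$. The following theorem holds because the modulus~$5$ is larger than the length of the interval $[-2,2]$.

\begin{theorem} \label{theorem:degree}
Let $\beta = \theta+\theta^{-1}$, with $\theta>1$, be an algebraic integer such that $K = \Q(\beta)$ is abelian over~$\Q$, of degree~$D$. Suppose that every conjugate of~$\beta$ lies in $[-\beta,\beta]$, and that at most~$M$ of them lie outside $[-2,2]$. Then
$$ D \le 45 M \log \theta. $$
\end{theorem}

\begin{proof}
By the Kronecker--Weber theorem, $\beta \in \Q(\zeta)$ for a root of unity~$\zeta$, whose order~$N$ we take to be minimal. The ring of integers of $\Q(\zeta)$ is~$\Z[\zeta]$, so $\beta = f(\zeta)$ with $f \in \Z[x]$. Then
\begin{equation} \label{eq:frobenius}
T(\beta) \equiv f(\zeta)^5 \equiv f(\zeta^5) \pmod{5\Z[\zeta]}.
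\end{equation}
We define an automorphism~$\sigma$ of $\Q(\zeta)$ and a positive number $\gamma \in 5\Z[\zeta]$ as follows.
\begin{enumerate}
\item If $5 \nmid N$, let~$\sigma$ send~$\zeta$ to~$\zeta^5$, and put
$$\gamma = T(\beta) - \sigma\beta.$$
This is divisible by~$5$ by~\eqref{eq:frobenius}, and is positive because $\sigma\beta \le \beta < T(\beta)$.
\item If $5 \mid N$, then $\beta \notin \Q(\zeta^5)$ by the minimality of~$N$. Choose~$\sigma$ fixing~$\zeta^5$ with $\sigma\beta \ne \beta$, and put
$$\gamma = T(\beta) - T(\sigma\beta).$$
Applying~$\sigma$ to~\eqref{eq:frobenius} leaves its right side unchanged, so~$\gamma$ is divisible by~$5$. It is positive by~\eqref{eq:order}.
\end{enumerate}
Since~$K$ is Galois, $\gamma/5$ is a non-zero algebraic integer in~$K$. Hence $|N_{K/\Q}(\gamma)| \ge 5^D$.

As~$\tau$ runs over $\Gal(K/\Q)$, each of $\tau\beta$ and $\tau\sigma\beta$ runs once through the conjugates of~$\beta$. So for all but at most~$2M$ values of~$\tau$, both lie in $[-2,2]$, and then $|\tau\gamma| \le 4$. For the remaining~$\tau$, we have $|\tau\gamma| \le 2T(\beta) \le 4\theta^5$ by~\eqref{eq:order}. It follows that
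$$ 5^D \le |N_{K/\Q}(\gamma)| \le 4^D \theta^{10M}. $$
Since $10/\log(5/4) < 45$, the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{theorem:one} and~\ref{theorem:explicit}} \label{section:proof}

By Smith's theorem~\cite{Smith}, a connected graph has $\lambda<2$ exactly when it is a Dynkin diagram, and $\lambda = 2$ exactly when it is one of the affine diagrams $\widetilde{A}_n$, $\widetilde{D}_n$, $\widetilde{E}_6$, $\widetilde{E}_7$, $\widetilde{E}_8$. (A multiple edge forces $\lambda \ge 2$, with equality only for~$\widetilde{A}_1$.)

Let~$\Gamma_{\rr}$ be abelian and not a Dynkin diagram, so that $\lambda \ge 2$. Number the legs so that $r_1 \le \cdots \le r_k$, and put $h_j = m + r_1 + \cdots + r_j$. We claim that
\begin{equation} \label{eq:step}
r_{j+1} \le (1080 \, m \log \Delta) \, h_j \qquad (0 \le j < k).
\end{equation}
If $\lambda = 2$, this is clear, since no affine diagram has a leg of length more than~$5$. So we may assume that $\lambda = \rho+\rho^{-1}$ with $\rho>1$, and also that $r_{j+1} \ge 1$.

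Put $\beta = \lambda^2 - 2 = \rho^2+\rho^{-2}$. By Lemma~\ref{lemma:spectrum}, the conjugates of~$\beta$ lie in $[-2,\beta]$, and at most~$2m$ of them exceed~$2$. Theorem~\ref{theorem:degree}, with $\theta = \rho^2$ and $M = 2m$, gives
$$ D = [\Q(\lambda^2):\Q] \le 180 \, m \log \rho. $$
Now let~$H$ consist of~$\Gamma$ and its first~$j$ legs. It has~$h_j$ vertices, and~$\Gamma_{\rr}$ is obtained from it by attaching legs of length at least~$r_{j+1}$. By Prop.~\ref{prop:legs},
$$ r_{j+1} \log \rho \le 6 D h_j \log \Delta \le (1080 \, m \log \Delta) \, h_j \log \rho. $$
Dividing by $\log \rho$ proves~\eqref{eq:step}.

It follows that $h_{j+1} \le (1100 \, m \log \Delta) \, h_j$. Since $h_0 = m$, and~$h_k$ is the number of vertices of~$\Gamma_{\rr}$, this proves Theorem~\ref{theorem:explicit}.

For Theorem~\ref{theorem:one}, run through the finitely many spiders within this bound, discarding the Dynkin diagrams. For each one that remains, find the minimal polynomial of~$\lambda^2$ by factoring the characteristic polynomial of the square of the adjacency matrix. Then factor this minimal polynomial over~$\Q(\lambda^2)$. The spider is abelian exactly when the polynomial splits and the automorphisms given by its roots commute. Each of these steps is effective. \qed

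\section{Examples} \label{section:examples}

We made no attempt to optimize the constant in Theorem~\ref{theorem:explicit}. For a specific family, a better degree bound comes from running the proof of Theorem~\ref{theorem:degree} with the prime~$7$ and the polynomial
$$T_7(x) = x^7 - 7x^5+14x^3-7x, \qquad T_7(z+z^{-1}) = z^7+z^{-7}.$$
Suppose that $M=1$. There are then at most two exceptional~$\tau$. For each of them, either one of the two terms of~$\tau\gamma$ lies in $[-2,2]$, or $\tau\gamma = T_7(\beta)-\beta$. Thus $|\tau\gamma| \le T_7(\beta)+2$, and
\begin{equation} \label{eq:seven}
\left(\frac74\right)^D \le \left( \frac{\theta^7+\theta^{-7}+2}{4} \right)^2.
\end{equation}
Both families in~\cite[\S\S6--7]{CG} have $M=1$ when $\lambda>2$.
\begin{enumerate}
\item The $3$-spiders on a point have $\lambda^2<9/2$, so $\theta<2$. The right side of~\eqref{eq:seven} is less than~$1073$, and an abelian spider with $\lambda>2$ has $D \le 12$.
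\item The Morrison spiders have $\lambda^2<5.185$, so $\theta<2.832$. The right side of~\eqref{eq:seven} is less than~$366^2$, and an abelian spider with $\lambda>2$ has $D \le 21$.
\end{enumerate}
The corresponding bounds in~\cite{CG} are $D \le 12$ and $D \le 23$, each subject to a list of possible exceptions which has to be treated separately.

\subsection{An application to Salem numbers}

Following~\cite{CG}, say that a Salem number~$\theta$ has \emph{abelian type} if $\Q(\theta+\theta^{-1})$ is abelian over~$\Q$. The discreteness of the set of such numbers is proved there by means of a degree bound quadratic in~$\theta$. Theorem~\ref{theorem:degree} gives a logarithmic one.

\begin{corr}
A Salem number~$\theta$ of abelian type has degree at most $90 \log \theta$. In particular, only finitely many lie below any given bound.
\end{corr}

\begin{proof}
Every conjugate of $\beta = \theta+\theta^{-1}$ other than~$\beta$ lies in $[-2,2]$, and the degree of~$\theta$ is twice that of~$\beta$. Apply Theorem~\ref{theorem:degree} with $M=1$. The last claim holds because there are only finitely many algebraic integers of bounded degree with bounded conjugates.
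\end{proof}

\end{document}
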